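\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A.1}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mI}{\mathbb{I}}
\newcommand{\oF}{\overline{F}}

\begin{document}

\title{Scarcity as a Substitute for Money\\ in Common-Value Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A designer who cannot use money wishes to hand out a limited number of common-value goods to privately informed agents, who may refuse them. We show that when agents are many relative to goods, scarcity does the work of transfers. For arbitrary state and signal spaces, full surplus extraction is possible in the limit for all priors and values if and only if likelihood ratios satisfy a tail condition. The condition holds for finite signals, bounded likelihood ratios, and Gaussian noise. With ordered signals and regular tails, which may be heavy, one inequality in virtual values describes all attainable allocations. A single rule is then asymptotically optimal among all mechanisms, whatever the prior, the values, and the signal distribution: ask who wants a good, and hold a lottery among the applicants if they reach a quorum. In the binary model of Sato and Shirakawa with an increasing hazard rate, a quorum lottery is asymptotically optimal at every ratio of goods to agents, and under tight supply optimality requires a winner's curse.
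\end{abstract}

\section{Introduction}

Goods in short supply often go unused. Donated organs are discarded while patients wait, and small securities offerings fail in large capital markets. In both cases the potential recipients hold scattered information about quality, and each of them fears being served precisely when the others have declined. The organizer often cannot lower a price to overcome this fear.

\citet{SS} formulate this as a mechanism design problem. Agents have private signals about a binary common value, money is unavailable, and the designer wants to allocate as many goods as possible. They solve the problem when there are enough goods for everyone, in which case it separates across agents. They leave open the case of an ex post supply constraint, and they single out the winner's curse as a basic obstacle.

We study that problem in large markets, and we allow arbitrary state and signal spaces. We ask how much the designer loses from private information and the absence of money, and what kind of rule keeps the loss to a minimum.

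There is an obvious bound on what she can achieve. Since agents may refuse, the goods she allocates must have nonnegative expected value. This would be her only constraint if she knew the state and the agents knew nothing. Our first result, Theorem \ref{thm:full}, gives a necessary and sufficient condition on the signals under which it is also her only constraint once goods are scarce. The condition says that likelihood ratios have thin tails. It involves no ordering of signals and no linear independence of beliefs. This is a counterpart of the theorem of \citet{CM} for an economy without money.

The reason is that agents can pay in kind. An agent buys a chance of receiving the good in a good state by accepting a chance of receiving it in a bad state. When few goods are available, competition raises this price until no rent is left.

Our second result, Theorem \ref{thm:quorum}, concerns signals with the monotone likelihood ratio property and regular tails. It identifies the attainable allocations exactly, including when tails are heavy and rents survive. It also shows that the designer needs no knowledge of the environment. With $q$ goods and $n$ agents, she asks each agent whether she wants a good. If at least $\sqrt{nq}$ agents say yes, the goods are raffled among them, and otherwise nothing is allocated. As $q/n\to0$, every symmetric equilibrium in which someone applies is asymptotically optimal, even against mechanisms that are tailored to the environment and can condition on the state.

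Finally, we return to the binary model and let supply be any fraction of the population. Under an increasing hazard rate, Theorem \ref{thm:supply} gives the limit value in closed form and shows that a lottery with a suitable quorum still attains it. When supply is tight, no quorum is needed. Proposition \ref{prop:curse} shows that every mechanism in which allocation is good news is then bounded away from the optimum. With unlimited supply, by contrast, the optimal mechanisms of \citet{SS} always make allocation weakly good news.

Taken together, the results show that the supply constraint helps the designer to screen, and that the winner's curse is the means by which she collects the agents' rents. Our upper bounds hold in every finite market, while our optimality statements are asymptotic.

\subsection{Related literature}

The closest paper is \citet{SS}, whose constraints and objective we keep. Their model with unlimited supply is related to the persuasion of a privately informed receiver \citep{KMZL,GS}, where private information is generally costly to the sender. Theorem \ref{thm:full} says when competition among receivers restores the value that \citet{KG} obtain with an uninformed receiver.

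With transfers, rents can be removed by side bets \citep{CM,MR} or by competition among many bidders \citep{Wilson,Milgrom,PS,Du}. Our requirement that the quorum be large, yet small relative to the population, is modeled on the double largeness condition of \citet{PS}. Our upper bounds adapt the envelope argument of \citet{Myerson}.

Quorum rules are not new. The single-batch mechanism of \citet{AKKM} is a lottery with a majority quorum. They study it with one object, two states, and binary signals, and they aim at a correct decision. \citet{AKS} study a quorum without rationing in a binary crowdfunding game. The winner's curse from rationing goes back to \citet{Rock}, and \citet{BD} analyze its interaction with a funding threshold. In search markets with two qualities, \citet{LW} show that the tails of the signals govern information aggregation, and \citet{Akkar} shows that adverse selection can eliminate the buyers' surplus at a fixed price. These papers analyze particular institutions. We characterize what any mechanism can do, and prove that a quorum lottery is optimal among all of them.

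The proof of Theorem \ref{thm:full} uses the potential function of \citet{Rosenthal}. It obtains an equilibrium by maximizing over symmetric strategies, as in \citet{McLennan}. It also separates informants from candidates, as do the jury mechanisms of \citet{NP}.

Section \ref{sec:model} sets up the model. Section \ref{sec:optimal} contains the results for scarce supply, and Section \ref{sec:supply} treats proportional supply. Section \ref{sec:conclusion} concludes. The proofs are in the appendices.

\section{Model}\label{sec:model}

A state $\omega$ is drawn from a prior $\mu$ on a standard Borel space $\Omega$. There are $n$ agents with unit demand and $q\in\{1,\dots,n\}$ identical goods. An agent obtains $v(\omega)$ from a good and zero otherwise. The function $v$ is bounded, measurable, and nowhere zero. The \emph{good} states $\Omega^+=\{v>0\}$ and the \emph{bad} states $\Omega^-=\{v<0\}$ both have positive probability. We write $v^+$ and $v^-$ for the positive and negative parts of $v$.

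Each agent $i$ privately observes a signal $s_i$ in a standard Borel space $S$. Given $\omega$, the signals are independent draws from a distribution $F_\omega$. It has a jointly measurable density $f_\omega(s)>0$ with respect to a $\sigma$-finite measure $\nu$, and distinct states have distinct distributions. After discarding a null set of signals, $\mE[f_\omega(s)]$ is finite for every $s$. We call $(F_\omega)_{\omega\in\Omega}$ the \emph{signal structure}.

The \emph{binary model} of \citet{SS} has two equally likely states $\omega\in\{-1,+1\}$ and $v(\omega)=\omega$. Their analysis covers $q=n$.

\subsection{Mechanism design problem}

A \emph{mechanism} is a measurable map $x:S^n\to[0,1]^n$ with $\sum_ix_i\le q$ at every profile of reports. Such a vector of probabilities can always be realized by a lottery over sets of at most $q$ recipients. Define
\[
y_i(\omega,t)=\mE[x_i(t,s_{-i})\mid\omega],\qquad
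U_i(t;s)=\mE[v(\omega)f_\omega(s)y_i(\omega,t)].
\]
Up to a positive factor that depends only on $s$, $U_i(t;s)$ is the interim payoff of an agent with signal $s$ who reports $t$. The mechanism is \emph{feasible} if, for all $i$, $s$, and $t$,
\begin{align}
U_i(s;s)&\ge0,\tag{P}\label{P}\\
U_i(s;s)&\ge U_i(t;s).\tag{IC}\label{IC}
\end{align}
Its \emph{outcome} is the share of the supply that is allocated in each state,
\[
X(\omega)=\frac1q\,\mE\Big[\sum_ix_i\ \Big|\ \omega\Big].
\]
The designer maximizes $\mE[X]$ over feasible mechanisms. Let $V(n,q)$ be the supremum.

Integrating \eqref{P} over $s$ and summing over agents gives
\begin{equation}\label{eq:surplus}
\mE[vX]\ge0.
\end{equation}
Hence $V(n,q)$ is at most $\overline V=\max\{\mE[X]:0\le X\le1,\ \mE[vX]\ge0\}$. This is the largest probability with which an informed sender can persuade an uninformed receiver to accept.

\begin{definition}
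A sequence of markets $(n,q_n)$ is \emph{scarce} if $q_n/n\to0$. A measurable $X:\Omega\to[0,1]$ is \emph{attainable} if, along every scarce sequence, there are feasible mechanisms whose outcomes converge to $X$ in $L^1(\mu)$.
\end{definition}

The case of a single good is included. Only the outcome is approximate: the supply constraint, \eqref{P}, and \eqref{IC} must hold exactly in every market.

\section{Optimal mechanism}\label{sec:optimal}

For two states $\omega$ and $\omega'$, let $\theta=f_\omega/f_{\omega'}$ be the likelihood ratio, and define the \emph{tail ratio}
\[
\gamma(\omega,\omega')=\sup_c\frac{c\,F_{\omega'}(\theta\ge c)}{F_\omega(\theta\ge c)}
=\sup_c\frac{c}{\mE[\theta\mid\theta\ge c,\ \omega']}\in(0,1].
\]
The supremum is over all $c>0$ for which $\{\theta\ge c\}$ has positive probability. The ratio is close to one when, at some cutoff, the agents above the cutoff are on average barely more optimistic than the marginal agent.

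\begin{theorem}\label{thm:full}
For any signal structure, the following are equivalent.
\begin{itemize}
\item[(i)] $\gamma(\omega,\omega')=1$ for all distinct states $\omega$ and $\omega'$.
\item[(ii)] For every prior and every value function, every $X:\Omega\to[0,1]$ with $\mE[vX]\ge0$ is attainable.
\end{itemize}
When they hold, $V(n,q_n)\to\overline V$ along every scarce sequence.
\end{theorem}

Condition (i) holds whenever every likelihood ratio has finite moments of all orders (Lemma \ref{lem:moments}). It therefore covers all finite signal spaces, all bounded likelihood ratios, and additive Gaussian noise in any dimension. There may be many more signals than states, so that the spanning condition of \citet{CM} fails.

With two states, the tail ratio measures the surviving rent exactly.

\begin{proposition}\label{prop:two}
Suppose that there is one good state $\omega$ and one bad state $\omega'$. Then $X$ is attainable if and only if
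\begin{equation}\label{eq:two}
\mE[v^-X]\le\gamma(\omega,\omega')\,\mE[v^+X].
\end{equation}
Every feasible mechanism in every market satisfies \eqref{eq:two}.
\end{proposition}

In the binary model, it follows that $V(n,q_n)\to(1+\gamma)/2$ along scarce sequences for every signal distribution, where $\gamma=\gamma(+1,-1)$. With Gaussian signals the limit is one. With uniformly distributed private beliefs, $f_{+1}(s)=2s$ and $f_{-1}(s)=2(1-s)$. The ratio at the cutoff belief $s$ is then $s/(1+s)$, so $\gamma=1/2$ and the limit is $3/4$.

\begin{remark}[Transfers]
Inequality \eqref{eq:surplus} also holds when agents can be charged or paid, provided that they receive no subsidy in expectation. Under condition (i), neither money burning nor budget-balanced transfers enlarge the set of attainable outcomes. With unlimited supply, \citet{SS} show that both are valuable.
\end{remark}

\subsection{Proof sketch of Theorem \ref{thm:full}}

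Since goods are scarce, most agents can be set aside as informants who never receive a good. Their reports nearly reveal the state. The designer can therefore release each good with probability close to $X(\omega)$ and raffle it among those of $M$ candidates who apply. The difficulty is to make sure that someone applies. An applicant wins most often in the states where few others apply, and with unordered signals there is no most optimistic type from which to build an equilibrium.

We use the fact that the lottery is a potential game. Let $\phi(s)$ be the probability of applying with signal $s$, and let $F_\omega(\phi)$ be its mean in state $\omega$. For large $M$, the potential is approximately
\[
\mE[v(\omega)X(\omega)\log F_\omega(\phi)].
\]
Suppose that likelihood ratios are uniformly bounded. Then the logarithms in different states differ by a bounded amount. If $\mE[vX]>0$, the potential tends to $-\infty$ as participation vanishes. Its maximizer is thus an equilibrium with a positive rate of application, and a released good is almost always taken.

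Condition (i) is much weaker than boundedness. To use it, we split $X$ into finitely many pieces, each concentrated near one good state and one bad state, and we run a separate lottery for each piece. The tail ratio then yields a local maximum of each potential at a positive rate of application.

\subsection{Quorum lotteries}

The construction above depends on the environment, and its informants are indifferent about what they report. Both features disappear when signals are ordered.

\begin{definition}
In the \emph{quorum lottery} with quorum $k$, agents simultaneously decide whether to apply. If $N\ge k$ agents apply, then $\min\{N,q\}$ of them are drawn uniformly at random and receive a good. Otherwise nothing is allocated. A symmetric equilibrium is \emph{active} if agents apply with positive probability.
\end{definition}

Every equilibrium of this game induces a feasible mechanism, because an agent can imitate any other type or decline to apply.

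We call the environment \emph{ordered} if $\Omega\subset\mathbb R$ is compact, with extremes $\underline\omega$ and $\overline\omega$, the value $v$ is nondecreasing, and the signals satisfy the following conditions. The signal space is a possibly unbounded interval $(\underline s,\overline s)$, and $\nu$ is Lebesgue measure. The density $f_\omega(s)$ and its derivative in $s$ are jointly continuous. The ratio $f_\omega/f_{\omega'}$ is strictly increasing whenever $\omega>\omega'$.

Let $\oF_\omega(s)$ be the probability of a signal above $s$, and let $h_\omega=f_\omega/\oF_\omega$ be the hazard rate. In an ordered environment, $h_\omega(s)$ is strictly decreasing in $\omega$. We call the environment \emph{regular} if one of the following holds:
\begin{itemize}
\item[(R1)] for all $\omega'<\omega$, $h_{\omega'}(s)/h_\omega(s)\to1$ as $s\to\overline s$;
\item[(R2)] for all $\omega'<\omega$, $h_{\omega'}(s)/h_\omega(s)$ is nonincreasing in $s$.
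\end{itemize}
In either case,
\[
r(\omega)=\lim_{s\to\overline s}\frac{h_\omega(s)}{h_{\overline\omega}(s)}
\]
is bounded, nonincreasing, and at least one. We call $v(\omega)r(\omega)$ the \emph{virtual value}.

Bounded likelihood ratios and Gaussian noise satisfy (R1), and then $r=1$. Condition (R2) allows heavy tails. It holds for uniform beliefs in the binary model, where $r(-1)=2$. It also holds for exponential signals with mean $\omega$, where $r(\omega)=\overline\omega/\omega$.

\begin{theorem}\label{thm:quorum}
Suppose that the environment is ordered and regular.
\begin{itemize}
\item[(i)] $X$ is attainable if and only if $\mE[vrX]\ge0$. Every feasible mechanism in every market satisfies this inequality, so that
\[
V(n,q)\le V^*=\max\{\mE[X]:0\le X\le1,\ \mE[vrX]\ge0\}.
\]
\item[(ii)] Let $k_n\ge q_n$, $k_n\to\infty$, and $k_n/n\to0$. For all large $n$, the quorum lottery has an active symmetric equilibrium. Along every sequence of such equilibria, the expected share of goods allocated converges to $V^*$.
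\end{itemize}
\end{theorem}

Along any scarce sequence one may take $k_n=\lceil\sqrt{nq_n}\rceil$. The designer then needs to know only the numbers of agents and goods.

The intuition has two parts. Because the quorum is large, the law of large numbers applies, and the quorum is met essentially when the state exceeds a threshold. Because the quorum is small relative to the population, it can fail only if the marginal applicant has a signal near $\overline s$. Her indifference condition is $\mE[v(\omega)h_\omega(s)X(\omega)]=0$, which becomes $\mE[vrX]=0$ in the limit. Competition therefore lowers the threshold until the virtual surplus is used up, and by part (i) no mechanism can do more.

\begin{remark}[Other objectives]\label{rem:objective}
The same equilibria are asymptotically optimal for every objective $\mE[w(\omega)X(\omega)]$ with $w$ nonnegative and nondecreasing. We prove part (ii) in this generality.
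\end{remark}

\begin{remark}[An informed designer]
Our upper bounds use a mechanism only through the probabilities $y_i(\omega,t)$. They remain valid when the designer observes the state. They also apply to queues and to any other indirect procedure that agents can opt out of.
\end{remark}

\section{Extension: proportional supply}\label{sec:supply}

We now let $q_n/n\to\rho\in(0,1]$ in the binary model. Let $\theta=f_{+1}/f_{-1}$, and write
\[
H(c)=\mP[\theta\ge c\mid\omega=+1],\qquad G(c)=\mP[\theta\ge c\mid\omega=-1],\qquad \gamma_c=\frac{cG(c)}{H(c)}.
\]
Throughout this section, we assume that in the bad state $\theta$ has a continuous positive density $g$ on $(0,\infty)$, and that
\[
\eta(c)=cg(c)/G(c)
\]
is strictly increasing. In other words, the log-likelihood ratio has an increasing hazard rate. Gaussian signals, uniform beliefs, and symmetric beta beliefs all qualify.

Since $\int_0^1\eta(c)\,dc/c=-\log G(1)$ is finite, $\eta(c)\to0$ as $c\to0$. Let $c_*$ be the largest $c\le1$ with $\eta(c)\le1/2$. Let $c(\rho)$ be the smallest $c\ge c_*$ such that
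\begin{equation}\label{eq:cutoff}
\frac{H(c)}{\max\{1,c\}}\le\rho.
\end{equation}

\begin{theorem}\label{thm:supply}
Let $q_n/n\to\rho\in(0,1]$ and $c=c(\rho)$. Then
\[
V(n,q_n)\to\frac{H(c)+cG(c)}{2\rho\max\{1,c\}}.
\]
This limit is attained along a sequence of symmetric equilibria of the quorum lottery, with $k_n=1$ if $c\ge1$ and $k_n=\lceil nG(c)\rceil$ if $c<1$.
\end{theorem}

The limit is at most $(1+\gamma_c)/2$, which is below $\overline V=1$. Scarcity is therefore needed in Theorem \ref{thm:full}, even with Gaussian signals.

In the limit, agents apply when $\theta\ge c$, and there are two regimes. When $c<1$, an applicant is served for sure in the good state and with probability $c$ in the bad state. The quorum insures her, and receiving a good is good news. When $\rho<H(1)$, we have $c>1$ and the pattern is reversed. An applicant is served for sure in the bad state and with probability $1/c$ in the good state.

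The designer cannot avoid this reversal. Call a mechanism \emph{curse-free} if $y_i(+1,s)\ge y_i(-1,s)$ for all $i$ and $s$, so that receiving a good never lowers an agent's belief.

\begin{proposition}\label{prop:curse}
In every market, every feasible curse-free mechanism has $\mE[X]\le(1+\gamma_1)/2$. If $q_n/n\to\rho\in[0,H(1))$, this bound is strictly below $\lim V(n,q_n)$.
\end{proposition}

With uniform beliefs, $H(1)=3/4$ and the bound is $2/3$. A winner's curse is thus required whenever there are goods for fewer than three quarters of a large population.

\section{Conclusion}\label{sec:conclusion}

When common-value goods are scarce, the tails of the likelihood ratios determine how much the designer loses from having no money. Thin tails let her allocate as much as if the agents had no private information. With ordered signals and regular tails, one yes-or-no question and a quorum achieve everything that any mechanism can.

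Some questions are outside our results. We do not describe the exact optimum in a market of fixed size. Theorem \ref{thm:quorum} concerns active symmetric equilibria, and a lottery with a quorum above one also has an equilibrium in which nobody applies. With many states, unordered signals, and heavy tails, Theorem A.1 below gives only a sufficient condition for attainability.

\appendix

\section{Proofs of Theorem \ref{thm:full} and Proposition \ref{prop:two}}

We prove a stronger sufficiency result, which we also use for Theorem \ref{thm:quorum}.

\begin{theoremA}
Let $r:\Omega\to(0,\infty)$ be bounded and measurable, and suppose that $\gamma(\omega,\omega')\ge r(\omega)/r(\omega')$ for all $\omega\in\Omega^+$ and $\omega'\in\Omega^-$. Then every $X:\Omega\to[0,1]$ with $\mE[vrX]\ge0$ is attainable.
\end{theoremA}

A \emph{strategy} is a measurable $\phi:S\to[0,1]$. For a distribution $P$ on $S$, write $P(\phi)=\int\phi\,dP$. Let $\|\cdot\|$ denote the $L^1(\nu)$ distance between densities. Since $L^1(\nu)$ is separable, the strategies form a compact metrizable subset of $L^\infty(\nu)$ in the weak$^*$ topology.

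Given $Y:\Omega\to[0,1]$ and an integer $M$, let $\mathcal L(Y,M)$ be the following game. Each of $M$ agents sees her signal and decides whether to apply. In state $\omega$, one good is released with probability $Y(\omega)$, independently of their signals. It goes to a uniformly drawn applicant if there is one. Define
\[
L_M(p)=-\sum_{j=1}^M\frac{(1-p)^j}{j},\qquad
\Psi(\phi;Y)=\mE\big[vY\,L_M(F_\omega(\phi))\big].
\]
As $M\to\infty$, $L_M\to\log$ uniformly on compact subsets of $(0,1]$. By bounded convergence, $\Psi(\cdot;Y)$ is weak$^*$ continuous.

If each opponent applies with probability $p$, an applicant wins a released good with probability $(1-(1-p)^M)/(Mp)=L_M'(p)/M$. The payoff from applying against $\phi$, normalized like $U_i$, is therefore
\[
D(s)=\frac1M\,\mE\big[vYf_\omega(s)L_M'(F_\omega(\phi))\big].
\]
By Fubini's theorem, for every strategy $\phi'$,
\begin{equation}\label{eq:potential}
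\frac{d}{d\varepsilon}\Psi(\phi+\varepsilon(\phi'-\phi);Y)\Big|_{\varepsilon=0}=M\int(\phi'-\phi)D\,d\nu.
\end{equation}
Suppose that this derivative is nonpositive for all $\phi'$. Then $\phi=1$ almost everywhere on $\{D>0\}$ and $\phi=0$ almost everywhere on $\{D<0\}$. After a change on a null set, which does not affect $D$, $\phi$ is a symmetric equilibrium in which every type best responds.

\begin{lemma}\label{lem:lottery}
Let $P=F_{\omega_1}$, $Q=F_{\omega_2}$, and $0<b<\gamma(\omega_1,\omega_2)$. There are $\delta>0$ and $M_0$ with the following property. Let $Y:\Omega\to[0,1]$ satisfy
\begin{itemize}
\item[(a)] $\|F_\omega-P\|<\delta$ on $\Omega^+\cap\{Y>0\}$ and $\|F_\omega-Q\|<\delta$ on $\Omega^-\cap\{Y>0\}$;
\item[(b)] $0<\mE[v^-Y]\le b\,\mE[v^+Y]$.
\end{itemize}
Let $M\ge M_0$, and let $Y_n:\Omega\to[0,1]$ converge to $Y$ in $L^1(\mu)$. Then for all large $n$, the game $\mathcal L(Y_n,M)$ has a symmetric equilibrium $\phi_n$ with $F_\omega(\phi_n)\ge\delta$ on $\{Y>0\}$.
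\end{lemma}

\begin{proof}
Choose $c$ such that $\phi_0=\mI\{dP/dQ\ge c\}$ satisfies $a=cQ(\phi_0)/P(\phi_0)\in(b,1]$. The function $t\mapsto b\log t-\log(1-a(1-t))$ vanishes at $t=1$ and has derivative $b-a<0$ there. Fix $t\in(0,1)$ at which it takes a value $\Delta>0$. Define the compact convex set
\[
\Phi=\{\phi:Q(\phi)\ge tQ(\phi_0)\}.
\]
Since $P$ and $Q$ are equivalent, $P(\phi)$ and $Q(\phi)$ are positive on $\Phi$. By compactness, both are at least some $m>0$ there.

Suppose that $Q(\phi)=tQ(\phi_0)$. The strategy $\phi_0$ maximizes $P(\cdot)-cQ(\cdot)$, so
\[
P(\phi)\le P(\phi_0)-c(1-t)Q(\phi_0)=(1-a(1-t))P(\phi_0).
\]
For $\beta\in[0,b]$, let $\Psi_\beta(\phi)=\log P(\phi)-\beta\log Q(\phi)$. We have shown that
\begin{equation}\label{eq:barrier}
Q(\phi)=tQ(\phi_0)\quad\Longrightarrow\quad\Psi_\beta(\phi)\le\Psi_\beta(\phi_0)-\Delta.
\end{equation}

Set $\delta=\min\{m/2,\,m\Delta/32\}$. Choose $M_0$ such that $|L_M-\log|\le\Delta/16$ on $[m/2,1]$ for all $M\ge M_0$. Take $\phi\in\Phi$ and a state with $Y(\omega)>0$. By (a), $F_\omega(\phi)\ge m/2\ge\delta$. Since $\log$ is $(2/m)$-Lipschitz on $[m/2,1]$, $L_M(F_\omega(\phi))$ is within $\Delta/8$ of $\log P(\phi)$ if $\omega$ is good, and within $\Delta/8$ of $\log Q(\phi)$ if $\omega$ is bad.

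Let $\beta=\mE[v^-Y]/\mE[v^+Y]$, so that $\beta\le b<1$. Then $\Psi(\cdot;Y)/\mE[v^+Y]$ is within $\Delta/4$ of $\Psi_\beta$ on $\Phi$. Since $v$ and $L_M$ are bounded, $\Psi(\cdot;Y_n)/\mE[v^+Y]$ is within $\Delta/3$ of $\Psi_\beta$ on $\Phi$ for all large $n$.

Let $\phi_n$ maximize $\Psi(\cdot;Y_n)$ over $\Phi$. As $\phi_0\in\Phi$, \eqref{eq:barrier} implies $Q(\phi_n)>tQ(\phi_0)$. A small step from $\phi_n$ toward any strategy therefore stays in $\Phi$. Hence the derivative in \eqref{eq:potential} is nonpositive in every direction, and $\phi_n$ is an equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem A.1]
The attainable set is closed in $L^1(\mu)$. We can approximate $X$ by mixing it with a function equal to one on $\Omega^+$ and to a small positive constant on $\Omega^-$. We may thus assume that
\[
0<\mE[v^-rX]=\lambda^4\,\mE[v^+rX]\quad\text{for some }\lambda\in(0,1).
\]
Let $\mu^+$ and $\mu^-$ be the probability measures proportional to $v^+rX\,d\mu$ and $v^-rX\,d\mu$. Fix $\varepsilon>0$ and a scarce sequence.

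\emph{Step 1: Splitting the outcome.} For each $(\omega_1,\omega_2)\in\Omega^+\times\Omega^-$, apply Lemma \ref{lem:lottery} with $b=\lambda^2r(\omega_1)/r(\omega_2)$. With the resulting $\delta$, define the measurable sets
\begin{align*}
C^+&=\{\omega\in\Omega^+:\|F_\omega-F_{\omega_1}\|<\delta,\ r(\omega)<r(\omega_1)/\lambda\},\\
C^-&=\{\omega\in\Omega^-:\|F_\omega-F_{\omega_2}\|<\delta,\ r(\omega)>\lambda r(\omega_2)\}.
\end{align*}
Give $\Omega^+$ and $\Omega^-$ the separable metric $\|F_\omega-F_{\omega'}\|+|r(\omega)-r(\omega')|$. The rectangles $C^+\times C^-$ form an open cover of $\Omega^+\times\Omega^-$, so countably many of them cover it.

Let $R$ be the union of the first $K$ of these. Partition $R$ into finitely many measurable rectangles $C_j^+\times C_j^-$, each contained in one of the $K$ rectangles. Set
\[
Y_j=X\cdot\big(\mu^-(C_j^-)\,\mI_{C_j^+}+\mu^+(C_j^+)\,\mI_{C_j^-}\big).
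\]
In a good state, $\sum_jY_j(\omega)$ equals $X(\omega)$ times the $\mu^-$-measure of the section of $R$ at $\omega$. The symmetric statement holds in a bad state. Hence $\sum_jY_j\le X$, and the sum increases to $X$ as $K\to\infty$. Fix $K$ such that $\mE[X-\sum_jY_j]<\varepsilon$.

By construction,
\[
\mE[v^+rY_j]=\mu^+(C_j^+)\mu^-(C_j^-)\,\mE[v^+rX],\qquad \mE[v^-rY_j]=\lambda^4\,\mE[v^+rY_j].
\]
If these are zero, then $Y_j=0$ almost surely, and we discard $j$. Otherwise, let $(\omega_1,\omega_2)$ index a rectangle containing $C_j^+\times C_j^-$. Then
\[
0<\mE[v^-Y_j]\le\frac{\mE[v^-rY_j]}{\lambda r(\omega_2)}=\frac{\lambda^3\,\mE[v^+rY_j]}{r(\omega_2)}\le\lambda^2\frac{r(\omega_1)}{r(\omega_2)}\,\mE[v^+Y_j].
\]
So $Y_j$ satisfies (a) and (b) of Lemma \ref{lem:lottery}, with constants that we denote by $\delta_j$ and $M_j$. Fix $M\ge\max_jM_j$ such that $(1-\delta_j)^M<\varepsilon$ for all $j$.

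\emph{Step 2: Estimating the state.} For large $n$, form $q_n$ disjoint groups of $M$ candidates, and call the other $n-Mq_n$ agents informants. Their number tends to infinity. Let $\hat Y_{j,n}$ be the posterior mean of $Y_j(\omega)$ given the informants' signals, chosen so that $\hat Y_{j,n}\ge0$ and $\sum_j\hat Y_{j,n}\le1$ everywhere.

The state is almost surely a measurable function of an infinite sequence of signals \citep{Doob}. Indeed, the law of large numbers recovers $F_\omega$, and the injective Borel map $\omega\mapsto F_\omega$ has a Borel inverse. Martingale convergence gives $\mE|\hat Y_{j,n}-Y_j(\omega)|\to0$. Hence $Y_{j,n}(\omega)=\mE[\hat Y_{j,n}\mid\omega]$ converges to $Y_j$ in $L^1(\mu)$. For large $n$, let $\phi_{j,n}$ be the equilibrium of $\mathcal L(Y_{j,n},M)$ given by Lemma \ref{lem:lottery}, and let $D_{j,n}$ be its payoff from applying.

\emph{Step 3: The mechanism.} The designer computes $\hat Y_{j,n}$ from the informants' reports. She draws index $j$ with probability $\hat Y_{j,n}$, and with the remaining probability she allocates nothing. If $j$ is drawn, each candidate with report $t$ is entered independently with probability $\phi_{j,n}(t)$. In each group that has an entrant, one entrant is drawn uniformly and receives a good.

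At most $q_n$ goods are allocated. Informants never receive one, so their constraints hold. A candidate has
\[
U_i(t;s)=\sum_j\phi_{j,n}(t)D_{j,n}(s).
\]
Each term is maximized at $t=s$ and is nonnegative there. The mechanism is therefore feasible. Its outcome is
\[
X_n(\omega)=\sum_jY_{j,n}(\omega)\big[1-(1-F_\omega(\phi_{j,n}))^M\big].
\]
The bracket exceeds $1-\varepsilon$ on $\{Y_j>0\}$, so $\limsup_n\mE|X_n-X|\le2\varepsilon$. Since $\varepsilon$ is arbitrary, $X$ is attainable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Write $\gamma=\gamma(\omega,\omega')$. Sufficiency is Theorem A.1 with $r(\omega)=\gamma$ and $r(\omega')=1$.

For necessity, fix a feasible mechanism and an agent $i$. Let $P=F_\omega$, $Q=F_{\omega'}$, and
\[
A(s)=\mu(\omega)v(\omega)y_i(\omega,s),\qquad B(s)=\mu(\omega')|v(\omega')|y_i(\omega',s).
\]
For $z\ge0$, let $u(z)=\max\{0,\sup_t[zA(t)-B(t)]\}$. This function is convex, nondecreasing, and Lipschitz, with $u(0)=0$. Hence $u(z)=\int(z-c)^+\sigma(dc)$ for a finite measure $\sigma$ on $[0,\infty)$. By \eqref{P} and \eqref{IC}, the line $zA(s)-B(s)$ supports $u$ at $z=\theta(s)$, so
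\begin{equation}\label{eq:mixture}
B=\theta A-u(\theta),\qquad \sigma([0,\theta))\le A\le\sigma([0,\theta]).
\end{equation}
Using $dP=\theta\,dQ$ and $\gamma\le1$, we obtain
\begin{align*}
\int B\,dQ-\gamma\int A\,dP&=\int\big[(1-\gamma)\theta A-u(\theta)\big]dQ\\
&\le\int\big[cQ(\theta\ge c)-\gamma P(\theta\ge c)\big]\sigma(dc)\le0.
\end{align*}
Summing over agents gives \eqref{eq:two}. This inequality is preserved under $L^1$ limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Theorem A.1 with $r=1$ shows that (i) implies (ii). Conversely, suppose that $\gamma(\omega,\omega')<1$. Put probability $1/2$ on each of these states, and let $v=1$ at $\omega$ and $v=-1$ elsewhere. Then $X=1$ satisfies $\mE[vX]=0$, but it is not attainable by Proposition \ref{prop:two}. The last claim follows from (ii) and \eqref{eq:surplus}.
\end{proof}

\begin{lemma}\label{lem:moments}
If $\int\theta^a\,dF_{\omega'}<\infty$ for some $a>1$, then $\gamma(\omega,\omega')\ge1-1/a$.
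\end{lemma}

\begin{proof}
For every $c>0$, we have $cF_{\omega'}(\theta\ge c)\le\gamma\int\theta\,\mI\{\theta\ge c\}\,dF_{\omega'}$. Multiplying by $c^{a-2}$ and integrating over $c$ gives $\frac1a\int\theta^a\,dF_{\omega'}\le\frac{\gamma}{a-1}\int\theta^a\,dF_{\omega'}$.
\end{proof}

\section{Proof of Theorem \ref{thm:quorum}}

Let $\omega_0=\sup\Omega^-$, which belongs to $\Omega$. States above $\omega_0$ are good and states below it are bad. We use the subscript $0$ for this state, and we set $\ell_\omega=f_\omega/f_0$. For every $\omega\ne\omega_0$, the function $v(\omega)\ell_\omega(s)$ is strictly increasing in $s$.

\begin{proof}[Proof of part (i)]
Let $\omega$ be good and $\omega'$ bad. Taking $c=f_\omega(s)/f_{\omega'}(s)$ in the definition of the tail ratio gives $\gamma(\omega,\omega')\ge h_\omega(s)/h_{\omega'}(s)$. Letting $s\to\overline s$ gives $\gamma(\omega,\omega')\ge r(\omega)/r(\omega')$. Sufficiency follows from Theorem A.1.

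It remains to show that every feasible mechanism has $\mE[vrX]\ge0$. Under (R1) this is \eqref{eq:surplus}, so assume (R2). Let $\tilde r=r/r(\omega_0)$. Since $f_\omega=h_\omega\oF_\omega$,
\[
(\log\ell_\omega)'=\Big(\log\frac{h_\omega}{h_0}\Big)'+h_0\Big(1-\frac{h_\omega}{h_0}\Big).
\]
If $\omega>\omega_0$, then $h_\omega/h_0$ is nondecreasing with limit $\tilde r(\omega)$, so the right-hand side is at least $h_0(1-\tilde r(\omega))$. If $\omega<\omega_0$, the reverse inequality holds. Multiplying by $v\ell_\omega\oF_0$, we obtain in every state
\begin{equation}\label{eq:virtual}
v\,\ell_\omega'\,\oF_0\ge v\,(1-\tilde r)f_\omega.
\end{equation}

Fix an agent $i$, and let $u(s)=U_i(s;s)/f_0(s)$. By \eqref{P}, $u\ge0$. By \eqref{IC},
\[
u(s)=\max_t\mE[v\,\ell_\omega(s)y_i(\omega,t)].
\]
Thus $u$ is nondecreasing and locally Lipschitz, and $u'(s)=\mE[v\,\ell'_\omega(s)y_i(\omega,s)]$ wherever $u$ is differentiable. Since $u(s)\ge\int_{\underline s}^su'$, Tonelli's theorem and \eqref{eq:virtual} give
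\[
\mE[vx_i]=\int uf_0\,ds\ge\int u'\,\oF_0\,ds\ge\mE[v(1-\tilde r)x_i].
\]
Hence $\mE[v\tilde rx_i]\ge0$. Summing over agents completes the proof.
\end{proof}

The next lemma says that a large quorum separates states sharply, even when it is unlikely to be met. Let $T(p)$ be the probability that a binomial variable with parameters $n$ and $p$ is at least $k$.

\begin{lemma}\label{lem:binomial}
If $d>0$, $p\le1$, and $0<p'\le e^{-d}p$, then
\[
\min\{1-T(p),\ T(p')/T(p)\}\le\frac{16}{kd^2}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be the logarithm of the $k$th smallest of $n$ independent uniform variables. Let $\tau$ be its distribution function and $m$ its mean, so that $T(p)=\tau(\log p)$. The variable $-Z$ is the $k$th largest of $n$ standard exponentials. It is distributed as $\sum_{j=k}^nE_j/j$ with independent standard exponentials $E_j$, so its variance is at most $2/k$. By Chebyshev's inequality, both $\tau(m-d/2)$ and $1-\tau(m+d/2)$ are at most $\varepsilon=8/(kd^2)$. We may assume that $\varepsilon\le1/2$.

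Let $z=\log p$. If $z\ge m+d/2$, then $1-T(p)\le\varepsilon$. Otherwise, note that the density of $Z$ is proportional to $e^{kz}(1-e^z)^{n-k}$ on $z<0$. This is log-concave, and hence so is $\tau$. Therefore
\[
\frac{T(p')}{T(p)}\le\frac{\tau(z-d)}{\tau(z)}\le\frac{\tau(m-d/2)}{\tau(m+d/2)}\le2\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (ii) and Remark \ref{rem:objective}]
Write $T_n$ for $T$ with parameters $n$ and $k_n$.

\emph{Step 1: Cutoffs.} Suppose that the other agents apply with probability $p_\omega>0$ in state $\omega$. Since $k_n\ge q_n$, symmetry shows that an applicant is served with probability $q_nT_n(p_\omega)/(np_\omega)$. Her payoff has the sign of
\begin{equation}\label{eq:apply}
\mE[v\,\ell_\omega(s)\,T_n(p_\omega)/p_\omega],
\end{equation}
which is continuous and strictly increasing in $s$. In an active symmetric equilibrium, agents therefore apply above a cutoff $c\in[\underline s,\overline s)$. The outcome under cutoff $c$ is $X_n^c(\omega)=T_n(\oF_\omega(c))$, which is positive and nondecreasing in $\omega$. An interior cutoff is an equilibrium if and only if
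\[
D_n(c)=\mE[v\,r_c\,X_n^c]=0,\qquad\text{where } r_c(\omega)=h_\omega(c)/h_{\overline\omega}(c).
\]
We have $1\le r_c\le r_c(\underline\omega)$, so $D_n$ is continuous, and $r_c\to r$ boundedly as $c\to\overline s$.

\emph{Step 2: High cutoffs.} Let $\Omega^*$ be the set of good states $\omega_1$ with $\mP[\omega\ge\omega_1]>0$. It contains almost every good state. Take any cutoffs $c_n\to\overline s$, possibly along a subsequence, and write $X_n=X_n^{c_n}$. Suppose that $\limsup_nX_n(\omega_1)<1$ for some state $\omega_1$. We claim that
\begin{itemize}
\item[(a)] $X_n(\omega)/X_n(\omega_1)\to0$ for every $\omega<\omega_1$;
\item[(b)] if $\omega_1\in\Omega^*$, then $D_n(c_n)>0$ for all large $n$.
\end{itemize}
For $\omega<\omega_1$, the ratio $\oF_\omega(c)/\oF_{\omega_1}(c)$ is at most one and strictly decreasing in $c$, because $h_\omega>h_{\omega_1}$. Along $c_n$ it is eventually below $e^{-d}$ for some $d>0$. Lemma \ref{lem:binomial} and $k_n\to\infty$ now give (a). For (b), monotonicity of $X_n$ gives
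\[
\frac{D_n(c_n)}{X_n(\omega_1)}\ge\mE[v\,\mI\{\omega\ge\omega_1\}]-r_{c_n}(\underline\omega)\,\mE\Big[v^-\frac{X_n(\omega)}{X_n(\omega_1)}\Big].
\]
The first term is positive. The second tends to zero by (a) and bounded convergence.

\emph{Step 3: Existence.} Fix $\omega_1\in\Omega^*$, and choose $c_n$ with $X_n^{c_n}(\omega_1)=1/2$. Since $k_n/n\to0$, the law of large numbers forces $c_n\to\overline s$. By (b), $D_n$ is positive somewhere for all large $n$. If $D_n$ has a zero, that cutoff is an active equilibrium. Otherwise $D_n>0$ everywhere, so \eqref{eq:apply} is positive whenever the others use an interior cutoff $c<s$. Letting $c\to\underline s$ shows that it is an equilibrium for everyone to apply.

\emph{Step 4: Optimality.} Take any sequence of active symmetric equilibria, with cutoffs $c_n$ and outcomes $X_n$. By Helly's selection theorem, every subsequence has a further subsequence along which $X_n$ converges pointwise to some $X$ and $c_n$ converges in $[\underline s,\overline s]$. By part (i), $\mE[vrX]\ge0$. It suffices to show that $X$ maximizes $\mE[wX]$ subject to this constraint, for any nonnegative nondecreasing $w$.

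If $\lim c_n<\overline s$, the law of large numbers gives $X=1$, which is optimal. Suppose that $c_n\to\overline s$. Then $D_n(c_n)=0$ for large $n$, and so $\mE[vrX]=0$. By (b), $X=1$ on $\Omega^*$. It follows that $X>0$ in some bad state, so $\omega^*=\inf\{\omega:X(\omega)>0\}$ is a bad state. We have $X=0$ below $\omega^*$, and (a) implies $X=1$ above $\omega^*$.

Let $\lambda=w(\omega^*)/|v(\omega^*)r(\omega^*)|\ge0$. The virtual value $vr$ is negative and nondecreasing on $\Omega^-$, and positive on $\Omega^+$. Hence $w+\lambda vr$ is nonpositive below $\omega^*$, zero at $\omega^*$, and nonnegative above it. For any $X':\Omega\to[0,1]$ with $\mE[vrX']\ge0$,
\[
\mE[wX']\le\mE[(w+\lambda vr)X']\le\mE[(w+\lambda vr)X]=\mE[wX].\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{thm:supply} and Proposition \ref{prop:curse}}

We begin with three observations. First, apply \eqref{eq:mixture} with $A=y_i(+1,\cdot)$ and $B=y_i(-1,\cdot)$, dropping the common factor $1/2$. Since $\theta$ is atomless, there is a measure $\sigma_i$ such that $A=\sigma_i([0,\theta])$ and $B=\int_{[0,\theta]}z\,\sigma_i(dz)$ almost surely. Let $\sigma$ be the average of the $\sigma_i$. Since $A,B\le1$ and $\theta$ is unbounded,
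\begin{equation}\label{eq:lp}
\int d\sigma\le1,\quad\int z\,d\sigma\le1,\quad\int H\,d\sigma=\frac qnX(+1),\quad\int zG\,d\sigma=\frac qnX(-1).
\end{equation}

Second, $H(c)=\int_c^\infty zg(z)\,dz$ and $\eta$ is strictly increasing, so
\[
H(c)-cG(c)=\int_c^\infty G(z)\,dz=\int_c^\infty\frac{zg(z)}{\eta(z)}\,dz<\frac{H(c)}{\eta(c)}.
\]
Equivalently,
\begin{equation}\label{eq:hazard}
(1-\gamma_c)\eta(c)<1.
\end{equation}
The derivative of $\log\gamma_c$ with respect to $\log c$ is $1-(1-\gamma_c)\eta(c)$. Hence $\gamma_c$ is strictly increasing.

Third, for $\kappa\ge0$ let $J_\kappa(z)=zG(z)+(\kappa-1)H(z)$. Its derivative is $J_\kappa'=G\cdot(1-\kappa\eta)$. This is decreasing as long as it is nonnegative, and once negative it stays negative. Therefore,
\begin{equation}\label{eq:tangent}
\kappa\eta(c)\le1\quad\Longrightarrow\quad J_\kappa(z)\le J_\kappa(c)+J_\kappa'(c)(z-c)\quad\text{for all }z\ge0.
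\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:supply}]
Write $m=\max\{1,c\}$.

\emph{Step 1: Upper bound.} Set $\kappa=1/(1+\gamma_c\eta(c))$ if $c>1$, and $\kappa=\min\{2,1/\eta(c)\}$ if $c\le1$. By \eqref{eq:hazard}, in both cases
\[
\frac1{1+\gamma_c\eta(c)}\le\kappa\le\min\Big\{2,\frac1{\eta(c)}\Big\}.
\]
The following three numbers are therefore nonnegative:
\begin{gather*}
\lambda=2-\kappa,\qquad\beta=J_\kappa'(c)=G(c)(1-\kappa\eta(c)),\\
\alpha=J_\kappa(c)-cJ_\kappa'(c)=H(c)\big[\kappa(1+\gamma_c\eta(c))-1\big].
\end{gather*}
By \eqref{eq:tangent}, $H(z)+zG(z)\le\alpha+\beta z+\lambda H(z)$ for all $z\ge0$, with equality at $z=c$. Integrating against $\sigma$ and using \eqref{eq:lp} gives, in every market,
\[
\frac{2q}{n}V(n,q)\le\alpha+\beta+\lambda\frac qn.
\]

If $c>1$, then $\alpha=0$. If $c<1$, then $c_*<1$ and $\eta(c)\ge\eta(c_*)=1/2$, so $\beta=0$. If \eqref{eq:cutoff} is strict, then $c=c_*$ and $\eta(c)\le1/2$, so $\lambda=0$. Consequently,
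\[
\alpha+\beta+\lambda\rho=\frac{\alpha+\beta c+\lambda H(c)}{m}=\frac{H(c)+cG(c)}{m}.
\]
This shows that $\limsup V(n,q_n)$ is at most the stated limit.

\emph{Step 2: Equilibria.} Suppose that the other agents apply when $\theta\ge z$. Let $A_n(z)$ and $B_n(z)$ be an applicant's chances of being served in the good and the bad state. Both are positive and continuous, and $z$ is an equilibrium cutoff if $zA_n(z)=B_n(z)$. Suppose that the probability of applying in a state converges to $p>0$. By the law of large numbers, the chance of being served converges to $\min\{1,\rho/p\}$ if $p>\lim k_n/n$, and to zero if $p<\lim k_n/n$.

Suppose that $c\ge1$, so that $k_n=1$. We have $G(c)<H(c)/c\le\rho$. For $z$ near $c$, it follows that
\[
zA_n(z)-B_n(z)\to z\min\{1,\rho/H(z)\}-1.
\]
This limit is strictly increasing in $z$. It vanishes at $c$, because $\rho=H(c)/c$ if $c>1$, and $\rho\ge H(1)$ if $c=1$.

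Suppose that $c<1$, so that $k_n/n\to G(c)<H(c)\le\rho$. For $z$ near $c$, $zA_n(z)$ converges to a number in $(0,1)$. Moreover, $B_n(z)\to1$ if $z<c$, and $B_n(z)\to0$ if $z>c$.

In both cases, the limit of $zA_n(z)-B_n(z)$ is negative just below $c$ and positive just above it. The intermediate value theorem gives equilibrium cutoffs $z_n\to c$. Along them, $A_n(z_n)\to\min\{1,\rho/H(c)\}=1/m$, and $B_n(z_n)=z_nA_n(z_n)\to c/m$. The expected share of goods allocated is
\[
\frac{n}{2q_n}\big[H(z_n)A_n(z_n)+G(z_n)B_n(z_n)\big]\to\frac{H(c)+cG(c)}{2\rho m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curse}]
A curse-free mechanism has $B\le A$ for every agent. Letting $\theta\to\infty$ gives $\int(z-1)\,d\sigma\le0$. Take $\kappa=1-\gamma_1$, so that $J_\kappa(1)=0$. By \eqref{eq:hazard}, $\kappa\eta(1)<1$, so $J_\kappa'(1)>0$ and \eqref{eq:tangent} applies at $c=1$. Hence
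\[
\int\big[zG(z)-\gamma_1H(z)\big]d\sigma\le J_\kappa'(1)\int(z-1)\,d\sigma\le0.
\]
By \eqref{eq:lp}, $X(-1)\le\gamma_1X(+1)$, and so $\mE[X]\le(1+\gamma_1)/2$.

If $0<\rho<H(1)$, then $c=c(\rho)>1$ and \eqref{eq:cutoff} binds, so Theorem \ref{thm:supply} gives the limit $(1+\gamma_c)/2$. If $\rho=0$, Proposition \ref{prop:two} gives the limit $(1+\sup_c\gamma_c)/2$. Both exceed $(1+\gamma_1)/2$ because $\gamma_c$ is strictly increasing.
\end{proof}

\end{document}
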